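\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introC}{Theorem \ref{complex_thm}}
\newtheorem*{introR}{Theorem \ref{real_thm}}
\newtheorem*{introG}{Theorem \ref{grace_thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\UHP}{\mathcal{H}_+}
\newcommand{\LHP}{\mathcal{H}_-}
\newcommand{\PHP}{\mathcal{H}_\pm}
\DeclareMathOperator{\Symb}{Symb}

\title{A Short Proof of Leake's Characterization of Stability Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

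\begin{document}

\maketitle

\begin{abstract}
Leake extended the Borcea-Br\"and\'en characterization by showing that a single symbol decides, for open and closed circular regions alike, whether a linear operator sends stable polynomials to nonzero stable polynomials. We derive this theorem in a few lines from Euler's identity and Laguerre's theorem. The argument gives a multivariate Grace's theorem for all projectively convex regions which cover the sphere and share a point, and it leads to an answer to Leake's question about his two-point intersection condition. We also give short proofs of his characterizations for real stability and for intervals and rays.
\end{abstract}

\section{Introduction}

The study of linear operators which respect the location of zeros goes back to the 1914 work of P\'olya and Schur \cite{PS} on multiplier sequences. Call a polynomial \emph{$\Omega$-stable} if it has no zero in $\Omega$. For products $\Omega$ of open circular regions, Borcea and Br\"and\'en \cite{BB1} determined the operators which send each $\Omega$-stable polynomial of bounded degree to an $\Omega$-stable polynomial or to zero. Apart from operators of rank at most one, the criterion is the stability of one polynomial, the \emph{symbol} of the operator. Melamud \cite{Mel} treated closed regions in one variable.

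Leake \cite{Lea} then found a more general statement with no exceptional case. In it, $V(\lambda)$ is the space of polynomials of multidegree at most $\lambda$, homogenized so that zeros are counted in the Riemann sphere $\CP^1$, and $\Symb(T)$ is the homogenization of $T[(z-x)^\lambda]$. We write $\UHP$ and $\LHP$ for the open upper and lower half-planes. His main theorem and its real counterpart \cite[Theorems 6.2 and 7.2]{Lea} are as follows; the first is stated for arbitrary disjoint Grace pairs in \S\ref{complex_sect}.

\begin{introC}[Leake]
Let $C_1,\ldots,C_m \subset \CP^1$ be circular regions, all open or all closed, with complements $B_1,\ldots,B_m$. Let $S \subseteq (\CP^1)^l$ be nonempty. A linear operator $T: V(\lambda) \to V(\alpha)$ sends $(C_1 \times \cdots \times C_m)$-stable polynomials to $S$-stable polynomials if and only if $\Symb(T)$ is $(B_1 \times \cdots \times B_m \times S)$-stable.
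\end{introC}

\begin{introR}[Leake]
A real linear operator $T: V(\lambda) \to V(\alpha)$ sends real stable polynomials to (nonzero) real stable polynomials if and only if $\Symb(T)$ is stable on $\overline{\LHP}^m \times \UHP^l$ or on $\overline{\LHP}^m \times \LHP^l$.
\end{introR}

We know of two earlier routes to multivariate results of this kind. The first reduces to multi-affine polynomials by polarization and the Grace-Walsh-Szeg\H{o} theorem. It then uses the Lieb-Sokal lemma, as in \cite{BB1,BB2,Wag}, or Asano contraction, as for instance in \cite[\S2]{Wei}. The second route is Leake's, and it is the closest to ours. He proves Grace's theorem for one special pair of regions by induction on the degree, moves it to other regions using the $\mathrm{SL}_2(\C)$-invariance of the apolarity form, and transfers it to operators by a symbol lemma.

From \cite{Lea} we keep the homogeneous setting, the symbol, and the idea of lowering the degree by polar derivatives in several variables. We replace the inductive step and the treatment of real operators, with the following gains.

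\begin{enumerate}
\item \emph{The induction works directly on general regions.} The step in \cite{Lea} takes a square root in a half-plane with a ray attached, and it needs the two regions to share both $0$ and $\infty$. Ours solves one linear equation and needs one shared point. So we use no normal form, no $\mathrm{SL}_2(\C)$-invariance, no classification of projectively convex sets, and no trimming of boundary arcs.

\item \emph{The induction works directly on operators.} Neither polarization nor the apolarity form is needed to prove the theorems above. The form appears only when we compare our statements with Grace's theorem as it is usually written.

\item \emph{The real theorems come from comparing two absolute values.} This replaces the multivariate Hermite-Biehler theorem, the homotopy argument, and the open mapping lemma of \cite[\S7]{Lea}. The interval theorem no longer depends on the real Borcea-Br\"and\'en characterization.
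\end{enumerate}

\subsubsection*{The Main Idea}

Evaluating the output of $T$ at a point gives a linear functional $L$. We must show that $L(p) \neq 0$ when $p$ is stable on a product of regions $C_k$ and the symbol of $L$ is stable on a product of regions $B_k$, where $C_k \cup B_k = \CP^1$. Euler's identity expresses $L(p)$ as the antisymmetric part of a bilinear form $\beta$ on $\C^2$, and by induction $\beta$ has no zero on $C_k \times B_k$. Take a point $u$ in both regions and solve $\beta(u,v) = 0$. Then $v$ is not in $B_k$, so it is in $C_k$, so $\beta(v,u) \neq 0$. Thus $\beta$ is not symmetric, and $L(p) \neq 0$.

\subsubsection*{Grace's Theorem, Intervals, and Rays}

In terms of the apolarity form $D^\lambda$, this argument proves the following version of Grace's theorem \cite{Gra}.

\begin{introG}
For each $k$, let $C_k$ and $B_k$ be projectively convex sets which cover $\CP^1$ and have a common point. If $p \in V(\lambda)$ is $(C_1 \times \cdots \times C_m)$-stable and $q \in V(\lambda)$ is $(B_1 \times \cdots \times B_m)$-stable, then $D^\lambda(p \otimes q) \neq 0$.
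\end{introG}

The multivariate theorem for circular regions is due to Borcea and Br\"and\'en \cite{BB2}, and an earlier Grace's theorem for projectively convex regions to Zaheer \cite{Zah}. Leake proves the statement above when $C_k \cap B_k$ consists of exactly two points, and he asks whether that condition can be dropped \cite[\S5.1]{Lea}. Theorem \ref{pairs_thm} says exactly when it can. We also reprove his characterization of the real-rootedness preservers which send polynomials with roots in one interval or ray to polynomials with roots in another (Theorem \ref{interval_thm}).

\subsubsection*{A Roadmap}

Notation is fixed in \S\ref{prelim_sect}, and Laguerre's theorem is proved in \S\ref{stab_sect}. The induction is in \S\ref{grace_sect}, and the main theorem follows in \S\ref{complex_sect}. Real operators are handled in \S\ref{real_sect}. Appendix \ref{pairs_app} answers Leake's question and is not used elsewhere. No result of \cite{BB1,BB2,Lea} is assumed.

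\section{Preliminaries}\label{prelim_sect}

\subsection{Notation}

A nonzero vector $(x,y) \in \C^2$ represents the point $x/y$ of $\CP^1 = \C \cup \{\infty\}$. For a vector $u$ and a set $K \subseteq \CP^1$, we write $u \in K$ if $u$ is nonzero and represents a point of $K$. Closures are taken in $\CP^1$, and circles in $\CP^1$ include extended lines. A \emph{circular region} is a M\"obius image of the open or closed unit disc. For $u,v \in \C^2$ we put $[u,v] := \det(u,v)$.

For $\lambda \in \N_0^m$, let $V(\lambda)$ be the space of complex polynomials in the pairs $X_k = (x_k,y_k)$, $1 \leq k \leq m$, which are homogeneous of degree $\lambda_k$ in $X_k$. Their zeros lie in $(\CP^1)^m$. Stability regions are always nonempty, so stable polynomials are nonzero. Throughout, $\alpha \in \N_0^l$, the $k$th unit vector of $\N_0^m$ is $\delta_k$, and
\[
    C := C_1 \times \cdots \times C_m, \qquad B := B_1 \times \cdots \times B_m
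\]
for subsets $C_k,B_k$ of $\CP^1$. Once an index $k$ is fixed, $\partial_u$ denotes the directional derivative along $u \in \C^2$ in the $k$th pair of variables. This is the homogeneous form of the polar derivative.

\subsection{The Symbol of an Operator}

For $a = (a_1,\ldots,a_m) \in (\C^2)^m$, define
\[
    e_a := \prod_{k=1}^m [a_k,X_k]^{\lambda_k} \in V(\lambda).
\]
When all $a_k$ are nonzero, these are up to sign the \emph{evaluation symbols} of \cite{Lea}.

\begin{definition}
The \emph{symbol} of a linear operator $T: V(\lambda) \to V(\alpha)$ is $\Symb(T)(a,c) := T(e_a)(c)$. The symbol of a linear functional $L: V(\lambda) \to \C$ is $\Symb(L)(a) := L(e_a)$.
\end{definition}

Writing $a_k = (z_k,w_k)$ gives $\Symb(T) = T[(zy-xw)^\lambda]$, which is Leake's definition.

\section{Projective Convexity and Laguerre's Theorem}\label{stab_sect}

A set $K \subseteq \CP^1$ is \emph{projectively convex} if every M\"obius transformation with pole outside $K$ maps $K$ onto a convex subset of $\C$. These are the generalized circular regions of Zervos \cite{Zer}.

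Such a transformation turns the circles through its pole into lines, and a plane set is convex exactly when it meets every line in a connected set. Moreover, a circle either lies in $K$ or passes through a point outside $K$. Therefore \emph{$K$ is projectively convex if and only if it meets every circle in a connected (possibly empty) set}. It follows that the complement of a projectively convex set is projectively convex. So is an open circular region together with any connected subset of its boundary.

The next result is known (see \cite[\S4.2]{Lea}). We include the classical proof by logarithmic differentiation.

\begin{proposition}[Laguerre]\label{laguerre}
Let $C_k$ be projectively convex, let $\lambda_k \geq 1$, and let $u \in C_k$. If $p \in V(\lambda)$ is $C$-stable, then so is $\partial_u p \in V(\lambda - \delta_k)$.
\end{proposition}
\begin{proof}
Fix $X_j \in C_j$ for all $j \neq k$. Then $p$ factors as $\prod_{i=1}^{\lambda_k} [X_k,r_i]$ with roots $r_i$ outside $C_k$. At $X_k = z \in C_k$ we have
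\[
    \frac{\partial_u p}{p} = \sum_{i=1}^{\lambda_k} \phi(r_i), \qquad \text{where } \phi(r) := \frac{[u,r]}{[z,r]}.
\]
Either $\phi$ is a nonzero constant, or it is a M\"obius transformation with pole $z$ and zero $u$. In both cases it maps $\CP^1 \setminus C_k$ onto a convex set which misses $0$. So the average of the numbers $\phi(r_i)$ is nonzero.
\end{proof}

\section{Grace's Theorem}\label{grace_sect}

We phrase Grace's theorem in terms of linear functionals. In \S\ref{apolar_subsect} we check that the following agrees with the definition in \cite{Lea}.

\begin{definition}\label{pair_def}
We call $(C,B)$ a \emph{Grace pair} if, for every $\lambda$, each linear functional $L$ on $V(\lambda)$ with $B$-stable symbol satisfies $L(p) \neq 0$ for all $C$-stable $p \in V(\lambda)$. The pair is \emph{disjoint} if $C_k \cap B_k = \varnothing$ for all $k$.
\end{definition}

\begin{theorem}\label{grace_thm}
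Suppose that for each $k$ the sets $C_k$ and $B_k$ are projectively convex, $C_k \cup B_k = \CP^1$, and $C_k \cap B_k \neq \varnothing$. Then $(C,B)$ is a Grace pair.
\end{theorem}
\begin{proof}
Take $L$ and $p$ as in the definition, and induct on $\lambda_1 + \cdots + \lambda_m$. If $\lambda = 0$, then $p$ is a nonzero constant and $L(1) = \Symb(L) \neq 0$. Otherwise fix $k$ with $\lambda_k \geq 1$. For $v \in \C^2$, define a functional on $V(\lambda - \delta_k)$ by
\[
    L_v(f) := L\big([v,X_k]\, f\big).
\]
Differentiating $L(e_a)$ in $a_k$ shows that $\Symb(L_v) = \lambda_k^{-1} \partial_v \Symb(L)$. By Laguerre's theorem and induction, the bilinear form $\beta(u,v) := L_v(\partial_u p)$ therefore satisfies
\begin{equation}\label{nonzero_eq}
    \beta(u,v) \neq 0 \qquad \text{for all } u \in C_k,\ v \in B_k.
\end{equation}
Since $[v,X_k]\,u - [u,X_k]\,v = [v,u]\,X_k$, Euler's identity gives $[v,X_k]\,\partial_u p - [u,X_k]\,\partial_v p = \lambda_k [v,u]\, p$. Applying $L$, we get
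\begin{equation}\label{euler_eq}
    \beta(u,v) - \beta(v,u) = \lambda_k [v,u]\, L(p).
\end{equation}
Now take $u \in C_k \cap B_k$, and choose $v \neq 0$ with $\beta(u,v) = 0$. By \eqref{nonzero_eq} we have $v \notin B_k$, and so $v \in C_k$. As $u \in B_k$, \eqref{nonzero_eq} now gives $\beta(v,u) \neq 0$. Hence $L(p) \neq 0$ by \eqref{euler_eq}.
\end{proof}

\subsection{Regions Without a Common Point}

\begin{corollary}\label{regions_cor}
Suppose that for each $k$ the sets $C_k$ and $B_k$ are projectively convex and $C_k \cup B_k = \CP^1$. Then $(C,B)$ is a Grace pair in each of the following cases.
\begin{enumerate}[label=(\roman*)]
    \item Every $C_k$ is a closed circular region.
    \item Every $B_k$ is a closed circular region.
    \item $m = 1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $L$ and $p$ as in Definition \ref{pair_def}.

$(i)$. By compactness, $p$ remains stable when each $C_k$ is replaced by a slightly larger circular region. The larger region meets $B_k$, so Theorem \ref{grace_thm} applies.

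$(ii)$. Enlarge the $B_k$ in the same way, keeping $\Symb(L)$ stable.

$(iii)$. This is the classical induction on the degree. If $p$ is not constant, write $p = [v,X_1]\,f$. Then $f$ is $C$-stable and $v \in B$, so $\Symb(L_v)$ is $B$-stable by Laguerre's theorem. Hence $L(p) = L_v(f) \neq 0$.
\end{proof}

\subsection{The Apolarity Form}\label{apolar_subsect}

Put $D_k := \partial_{x_k} \otimes \partial_{y_k} - \partial_{y_k} \otimes \partial_{x_k}$. The \emph{apolarity form} is $D^\lambda := \prod_k D_k^{\lambda_k} : V(\lambda) \otimes V(\lambda) \to \C$, and it is symmetric up to sign. Iterating the identity $D_k(q \otimes e_a) = \lambda_k\, \partial_{a_k} q \otimes (e_a / [a_k,X_k])$ gives
\[
    D^\lambda(q \otimes e_a) = (\lambda!)^2 q(a), \qquad \text{where } \lambda! := \lambda_1! \cdots \lambda_m!.
\]
So the functional $(\lambda!)^{-2} D^\lambda(q \otimes \cdot\,)$ has symbol $q$, and by counting dimensions every functional on $V(\lambda)$ has this form. Thus $(C,B)$ is a Grace pair exactly when $D^\lambda(p \otimes q) \neq 0$ for all $\lambda$, all $C$-stable $p$, and all $B$-stable $q$. This is the definition in \cite{Lea}. In particular, Theorem \ref{grace_thm} contains \cite[Theorems 5.1 and 5.7(i)]{Lea}, and Corollary \ref{regions_cor} contains the remaining parts of \cite[Theorem 5.7]{Lea}.

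\section{Stability Properties of Complex Linear Operators}\label{complex_sect}

We can now prove the main theorem. By Corollary \ref{regions_cor}, it applies with $B_k = \CP^1 \setminus C_k$ when the $C_k$ are all open or all closed circular regions, and also when $m=1$ and $C_1$ is projectively convex.

\begin{theorem}\label{complex_thm}
Let $T: V(\lambda) \to V(\alpha)$ be linear, let $(C,B)$ be a disjoint Grace pair, and let $S \subseteq (\CP^1)^l$ be any nonempty set. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
    \item $T(p)$ is $S$-stable for every $C$-stable $p \in V(\lambda)$.
    \item $T(e_a)$ is $S$-stable whenever $e_a$ is $C$-stable.
    \item $\Symb(T)$ is $(B \times S)$-stable.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i) \Rightarrow (ii)$. This is a special case.

$(ii) \Rightarrow (iii)$. If $a \in B$, then $e_a$ is $C$-stable by disjointness. So $T(e_a)(c) \neq 0$ for all $c \in S$.

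$(iii) \Rightarrow (i)$. For $c \in S$, the functional $p \mapsto T(p)(c)$ has the $B$-stable symbol $\Symb(T)(\cdot\,,c)$. Hence it is nonzero on every $C$-stable $p$.
\end{proof}

The last implication does not use disjointness, so it also proves \cite[Proposition 6.5]{Lea}.

\section{Stability Properties of Real Linear Operators}\label{real_sect}

An operator is \emph{real} if it maps real polynomials to real polynomials. A polynomial in $V(\lambda)$ is \emph{real stable} if it is real and $\UHP^m$-stable, or equivalently real and $\LHP^m$-stable. We will test real operators on the real polynomials
\[
    g_{a,\zeta} := \zeta e_a + \bar\zeta e_{\bar a}, \qquad \zeta \in \C \setminus \{0\}.
\]
Let $A$ be the set of $a \in \overline{\LHP}^m$ such that $a_k \in \LHP$ for at least one $k$ with $\lambda_k \geq 1$. A point of $\UHP$ is farther from any point of $\LHP$ than from its conjugate. So for $a \in A$ we have $|e_a| > |e_{\bar a}|$ on $\UHP^m$, and $g_{a,\zeta}$ is real stable.

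This inequality, and the use of connectedness to fix a sign, are familiar from proofs of the Hermite-Biehler theorem \cite[\S2.3]{Wag}. Here we apply the sign argument to the symbol itself.

\begin{lemma}\label{sign_lemma}
Let $T: V(\lambda) \to V(\alpha)$ be a real linear operator with symbol $F$, and let $E \subseteq (\CP^1)^m$ be connected. If $T(g_{a,\zeta})$ is real stable for all $a \in E$ and $\zeta \neq 0$, then $F$ has no zero in $E \times \UHP^l$ or has no zero in $E \times \LHP^l$.
\end{lemma}
\begin{proof}
For $(a,c) \in E \times \UHP^l$ and every $\zeta \neq 0$, we have
\[
    \zeta F(a,c) + \bar\zeta F(\bar a,c) = T(g_{a,\zeta})(c) \neq 0.
\]
Since $\bar\zeta/\zeta$ covers the unit circle, $|F(a,c)| \neq |F(\bar a,c)|$. Also $|F(\bar a,c)| = |F(a,\bar c)|$, because $F$ is real. The comparison between $|F(a,c)|$ and $|F(a,\bar c)|$ does not depend on the representing vectors. So on the connected set $E \times \UHP^l$ the same one of them is always strictly larger, and that one is never zero.
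\end{proof}

\subsection{Strong Real Stability Preservation}

\begin{theorem}\label{real_thm}
For a real linear operator $T: V(\lambda) \to V(\alpha)$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
    \item $T(p)$ is real stable for every real stable $p \in V(\lambda)$.
    \item $\Symb(T)$ is $(\overline{\LHP}^m \times \UHP^l)$-stable or $(\overline{\LHP}^m \times \LHP^l)$-stable.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i) \Rightarrow (ii)$. The set $A$ is empty or lies between $\LHP^m$ and its closure, so Lemma \ref{sign_lemma} applies with $E = A$. For $a \in \overline{\LHP}^m \setminus A$, the polynomial $e_a$ is a nonzero multiple of a real stable polynomial. Hence $T(e_a)$ has no zero in either $\UHP^l$ or $\LHP^l$.

$(ii) \Rightarrow (i)$. Apply Theorem \ref{complex_thm} with $C = \UHP^m$, $B = \overline{\LHP}^m$, and $S = \UHP^l$ or $S = \LHP^l$.
\end{proof}

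\subsection{Rays and Intervals}

A polynomial in $V(n)$ is \emph{$J$-rooted} if it is nonzero and all its roots lie in $J$. It is \emph{real-rooted} if it is $\overline{\R}$-rooted, and \emph{monic} if its coefficient of $x^n$ is $1$. For real $q,r$, we write $q \ll r$ if $r + iq$ is $\UHP$-stable or zero. We will use Hurwitz's theorem in the following form: if $\Omega \subseteq \C$ is open, then a limit in $V(n)$ of $\Omega$-stable polynomials is $\Omega$-stable or zero.

The next statement covers both \cite[Theorem 7.8]{Lea} and the version for rank greater than two in the introduction of that paper. The perturbation used to bound the rank follows \cite{BB1}.

\begin{theorem}\label{interval_thm}
Let $T: V(n) \to V(d)$ be a real linear operator, and let $I,J \subseteq \overline{\R}$ be nonempty and connected. Consider the following conditions.
\begin{enumerate}[label=(\roman*)]
    \item $T$ sends real-rooted polynomials to real-rooted polynomials or zero, and it sends $I$-rooted polynomials to $J$-rooted polynomials.
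    \item $\Symb(T)$ is $(\LHP \cup I) \times (\overline{\PHP} \setminus J)$-stable for at least one choice of sign.
    \item $T(p) = \psi_1(p)\, q + \psi_2(p)\, r$, where $q \ll r$ are monic and $J$-rooted, and $\psi_1,\psi_2$ are real linear functionals whose values at each real $I$-rooted $p$ are not both zero and satisfy $\psi_1(p)\psi_2(p) \geq 0$.
\end{enumerate}
If $T$ has rank greater than two, then $(i)$ is equivalent to $(ii)$. If $I$ has more than one point and $J \subset \R$ is compact, then for any rank, $(i)$ holds if and only if $(ii)$ or $(iii)$ holds.
\end{theorem}
\begin{proof}
Assume $(i)$, and put $F := \Symb(T)$. Since $e_a$ is $I$-rooted for $a \in I$, the symbol $F$ has no zero in $I \times (\CP^1 \setminus J)$. For $n = 0$ this is already $(ii)$, so let $n \geq 1$.

Suppose first that $T(g_{a,\zeta}) \neq 0$ for all $a \in \LHP$ and $\zeta \neq 0$. By Lemma \ref{sign_lemma}, $F$ is $(\LHP \times \PHP)$-stable for some sign. For $c \in \overline{\R} \setminus J$, the polynomial $F(\cdot\,,c)$ is then a limit of $\LHP$-stable polynomials, and it is nonzero on $I$. So it is $\LHP$-stable, and $(ii)$ holds.

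Suppose instead that $T(g) = 0$ for some $g = g_{a,\zeta}$ with $a \in \LHP$. The roots $X$ of $g$ solve $([a,X]/[\bar a,X])^n = -\bar\zeta/\zeta$, so they are $n$ distinct points of $\overline{\R}$. Hence for each real $f \in V(n)$ and small real $\epsilon$, the polynomial $g + \epsilon f$ is real-rooted. Its image is $\epsilon T(f)$, so every nonzero element of $W := \{T(f) : f \text{ real}\}$ is real-rooted. Evaluation at $(i,1)$ therefore embeds $W$ in $\C \cong \R^2$, and $T$ has rank at most two.

In this case we deduce $(iii)$ when $I$ has more than one point and $J \subset \R$ is compact. The monic $J$-rooted elements of $W$ form a nonempty compact subset of an affine space of dimension at most one. Let $q,r$ be the endpoints of its convex hull. For real $I$-rooted $p$, the image $T(p)$ is a nonzero real multiple of a convex combination of $q$ and $r$. Such $p$ span $V(n)$, so $q$ and $r$ span $W$. If $q = r$, then $(iii)$ holds with $\psi_2 = 0$. Otherwise $q,r$ is a basis of $W$, and we let $\psi_1,\psi_2$ be the coordinates of $T$. The ratio $r/q$ takes no real value $t$ on $\UHP$, since $r - tq \in W$ is real-rooted. After exchanging $q$ and $r$ if necessary, it has positive imaginary part there, and so $q \ll r$.

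$(ii) \Rightarrow (i)$. Apply Theorem \ref{complex_thm} with $m=1$, $C = \overline{\UHP} \setminus I$, and $B = \LHP \cup I$. It shows that $T$ sends $(\LHP \cup I)$-rooted polynomials to $(\overline{\PHP} \setminus J)$-stable polynomials. If $p$ is real and $I$-rooted, then $T(p)$ is also real, and hence $J$-rooted. If $p$ is real and real-rooted, then it is a limit of $\LHP$-rooted polynomials. So the real polynomial $T(p)$ is $\PHP$-stable or zero, as required.

$(iii) \Rightarrow (i)$, for compact $J \subset \R$. The case $q = r$ is clear. If $q \neq r$, then the roots of $r + iq$ lie in $\overline{\LHP}$ and are not all real. Thus $|r + iq| > |r - iq|$ on $\UHP$, so $r/q$ is never real there, and every nonzero real combination of $q$ and $r$ is real-rooted. A convex combination is moreover monic, and it has no root in $\R \setminus J$, where $q$ and $r$ have the same sign. So it is $J$-rooted, and $(i)$ follows.
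\end{proof}

\begin{remark}
The assumption that $I$ has more than one point is implicit in \cite{Lea}, and it is needed. For $I = J = \{0\}$, the operator $x^2 \mapsto x$, $xy \mapsto 0$, $y^2 \mapsto y$ satisfies $(i)$ but neither $(ii)$ nor $(iii)$.
\end{remark}

\appendix

\section{The Two-Point Intersection Condition}\label{pairs_app}

In this appendix, each $C_k$ and each $B_k$ is an open circular region together with a connected (possibly empty) subset of its boundary. These are the regions considered in \cite[\S4.2]{Lea}. Call an index $k$ \emph{tight} if $C_k$ is an open or closed circular region and $B_k$ is its complement. By \cite[Example 5.8]{Lea}, Grace's theorem can fail when open and closed regions are mixed at tight indices. We show that for regions which cover the sphere, nothing else can go wrong.

\begin{theorem}\label{pairs_thm}
For such regions, $(C,B)$ is a Grace pair if and only if $C_k \cup B_k = \CP^1$ for all $k$ and the regions $C_k$ with $k$ tight are all open or all closed.
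\end{theorem}
\begin{proof}
$(\Leftarrow)$. Take $L$ and $p$ as in Definition \ref{pair_def}, and induct on the sum of $\lambda_k$ over the indices which are not tight. If this sum is zero, then $p$ and $\Symb(L)$ involve only tight variables, and Corollary \ref{regions_cor} applies. Otherwise fix an index $k$ which is not tight and has $\lambda_k \geq 1$. As in Theorem \ref{grace_thm}, we obtain a form $\beta$ satisfying \eqref{nonzero_eq} and \eqref{euler_eq}.

Suppose $L(p) = 0$, so that $\beta$ is symmetric. The last step in the proof of Theorem \ref{grace_thm} forces $C_k \cap B_k = \varnothing$. Since $k$ is not tight, $C_k = U \cup \gamma$, where $U$ is an open circular region and $\gamma$ is a nonempty proper connected subset of $\partial U$. The form $\beta$ is nondegenerate, because a nonzero vector in its kernel would lie in $C_k$ or $B_k$ and violate \eqref{nonzero_eq}. So the equation $\beta(u,\sigma(u)) = 0$ defines a M\"obius transformation $\sigma$, and $\sigma^2 = \mathrm{id}$ by symmetry. Also $\sigma \neq \mathrm{id}$, since a nonzero symmetric form cannot vanish on the whole diagonal.

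By \eqref{nonzero_eq} we have $\sigma(C_k) \subseteq C_k$, and hence $\sigma(C_k) = C_k$. Thus $\sigma$ preserves $U$, the orientation of $\partial U$, and $\gamma$. It therefore fixes the initial endpoint of $\gamma$. In a coordinate where $U = \UHP$ and this endpoint is $\infty$, we have $\sigma(z) = sz + t$ with $s > 0$. Then $\sigma^2 = \mathrm{id}$ gives $\sigma = \mathrm{id}$, a contradiction.

$(\Rightarrow)$. We use the description in \S\ref{apolar_subsect}. If some point $a$ lies outside $C_k \cup B_k$, then $p = q = [a,X_k]$ is both $C$-stable and $B$-stable, while $D_k(p \otimes q) = 0$.

Now suppose that the indices $1$ and $2$, say, are tight, with $C_1$ open and $C_2$ closed. An invertible linear change of $X_k$ only rescales $D_k$, so we may assume $C_1 = \UHP$ and $C_2 = \overline{\LHP}$. Then $p = x_1y_2 - y_1x_2$ is $C$-stable. Also $q = x_1x_2 + y_1y_2$ is $B$-stable, since $z \mapsto -1/z$ preserves $\overline{\LHP}$. But $D_1D_2(p \otimes q) = 0$.
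\end{proof}

\end{document}
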